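\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{The Gorenstein locus of local models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\sc Contents}
\medskip
\noindent Introduction\\
\S1. Local models and affine flag varieties\\
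\S2. The $\mu$-admissible set\\
\S3. The canonical divisor; change of level\\
\S4. Cartier divisors on local models\\
\S5. Ramified unitary groups

\section*{Introduction}

Integral models of Shimura varieties with parahoric level structure have the same singularities as certain projective schemes, their local models. For unitary similitude groups ramified at an odd prime, Pappas and Rapoport showed in [PR2, Theorem 0.1] that the special fiber of the local model contains the union of the Schubert varieties indexed by the $\mu$-admissible set. Assuming their coherence conjecture, they deduced that it equals this union, that it is reduced, and that its irreducible components are normal with rational singularities.

The conjecture was proved by Zhu [Z], and Pappas and Zhu [PZ] extended the theorem to tamely ramified groups. Local models are now known to be Cohen--Macaulay. This is due, in increasing generality, to He [He], Haines--Richarz [HR], Fakhruddin--Haines--Louren\c co--Richarz [FHLR] and He--Schremmer--Yu [HSY]. Recently Peng [Pe] determined which local models for $GL_n$ are Gorenstein; almost none are. One then wants to know at which \emph{points} a local model is Gorenstein, and which combinations of components of the special fiber are Cartier at a given point. For Schubert varieties, the first question was raised by Woo and Yong [WY]. In this paper we answer both questions for local models, at every parahoric level and for every coweight.

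We need some notation. Let $F$ be a complete discretely valued field with algebraically closed residue field $k$ of characteristic $p>0$. Let $G$ be a reductive group over $F$ whose derived group is simply connected and absolutely almost simple, and let $\mu$ be a non-central coweight. We assume that $G$ is tamely ramified if $\mathrm{char}\,F=0$, and that $G$ is not an odd ramified unitary group if $p=2$. Let $\cO$ be the ring of integers of the splitting field of $G$. To a proper subset $J$ of the set $\mathbf S$ of simple affine reflections is attached a local model $M_J$ over $\cO$, of relative dimension $d$. The Iwahori model is $M=M_\emptyset$, and there are birational morphisms $\pr_J\colon M\to M_J$.

The special fiber of $M$ is the union of the Schubert varieties $S_w$, $w\in\Adm(\mu)$. The maximal elements of $\Adm(\mu)$ are translations $t_\la$ of length $d$, where $\la$ runs through a Weyl group orbit $\La$ in the apartment $V$. For $w\in\Adm(\mu)$ put
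$$U(w)=\{v\in\Adm(\mu)\mid v\ge w\},\qquad \La(w)=\{\la\in\La\mid t_\la\ge w\}.$$
Let $Q(w)\subset V$ be the lattice spanned by the coroots $\beta^\vee$, where $\beta$ is the gradient of an affine root $b$ such that $v$ and $vs_b$ lie in $U(w)$ for some $v$. We say that a function $c\colon\La(w)\to\Z$ is \emph{linear at $w$} if there is a linear form $\xi$ on $V$, integral on $Q(w)$, such that $c-\xi$ is constant on $\La(w)$. Finally, let $\Phi_J^+$ be the set of positive roots of the reductive quotient of the parahoric of type $J$, and put
$$\delta_J(\la)=\sum_{\al\in\Phi_J^+}\max(0,-\al(\la)).$$

\begin{thm}\label{A}
The non-Gorenstein locus of $M_J$ is the union of the varieties $\pr_J(S_v)$, where $v$ runs through the elements of $\Adm(\mu)$ of length $d-1$ or $d-2$ at which $\delta_J$ is not linear. The locus where the multiple $jK_{M_J}$ of the canonical divisor is not Cartier has the same description, with $j\delta_J$ in place of $\delta_J$.
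\end{thm}

The Gorenstein locus depends only on the special fiber. The theorem therefore determines it for all local models of [FHLR], that is, for all groups and primes except odd ramified unitary groups at $p=2$ (Remark \ref{general}). We deduce Theorem \ref{A} from a purity theorem at Iwahori level. For $c\colon\La\to\Z$, write $[c]=\sum c(\la)S_{t_\la}$.

\begin{thm}\label{B}
Let $x$ be a closed point of the Schubert cell of $w\in\Adm(\mu)$.

a) The divisor $[c]$ on $M$ is Cartier at $x$ if and only if $c$ is linear at every $v\in U(w)$ of length $d-1$ or $d-2$.

b) Let $\mu$ be minuscule. The divisor class group of $\cO_{M,x}$ is the quotient of $\Z^{\La(w)}$ by the group of functions described in a). For every Weil divisor on $M$, all irreducible components of its non-Cartier locus have codimension $2$ or $3$.
\end{thm}

For local complete intersections, the last assertion is Grothendieck's parafactoriality theorem [SGA2, XI]. It fails at other parahoric levels. Moreover, the condition in a) is strictly weaker than linearity at $w$; see Remark \ref{sharp} for both facts. Relations coming from Bruhat intervals of length two play a related role in the work of Patimo [Pa] and of Barkley--Gaetz--Lam [BGL] on Kazhdan--Lusztig polynomials.

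We make these results explicit for the models $M^{\rm loc}_I$ of [PR2]. Let $n\ge3$, $m=[n/2]$, and let the signature be $(n-q,q)$ with $1\le q\le m$. The level is a non-empty subset $I=\{i_0<\dots<i_l\}$ of $\{0,\dots,m\}$; for even $n$, it contains $m$ if it contains $m-1$. A $k$-point of $M^{\rm loc}_I$ is a chain of subspaces $\cF_j\subset\mathbb L_j\otimes k$, where $\mathbb L_j$ is the standard lattice chain. Let $\pi$ be a uniformizer of the quadratic extension. For $1\le i\le m$ put
$$g(i)=\begin{cases}2i_0&\text{if } i\le i_0,\\ i_h-i_{h-1}-1&\text{if } i_{h-1}<i\le i_h,\\ n-2i_l-2&\text{if } i>i_l.\end{cases}$$

\begin{thm}\label{C}
Let $q=1$. Call $j\in I$ bad if $0<j<m$ and $g(j)\ne g(j+1)$, or if $j=0$ and $g(1)$ is odd. Then $M^{\rm loc}_I$ fails to be Gorenstein at a $k$-point if and only if $\cF_j=\pi(\mathbb L_j\otimes k)$ for some bad $j$.
\end{thm}

\begin{thm}\label{D}
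Let $q\ge2$. The canonical divisor of $M^{\rm loc}_I$ is $\mathbf Q$-Cartier if and only if $I$ consists of consecutive integers and one of the following holds:
\begin{itemize}
\item[a)] $I$ is $\{0\}$, $\{m\}$ or $\{0,\dots,m\}$;
\item[b)] $n-2q\le1$;
\item[c)] $n-2q=2$ and $0\in I$;
\item[d)] $n-2q=4$ and $I=\{1\}$.
\end{itemize}
In these cases $M^{\rm loc}_I$ is Gorenstein if $n$ is even or $m\in I$. Otherwise its canonical divisor has index $2$.
\end{thm}

The paper is organized as follows. In \S1 we recall what we need about local models. In \S2 we study how the admissible set behaves under a simple reflection $s$, and prove a connectedness statement. In \S3 we compute the canonical divisor and compare Cartier divisors on $M$ and on $M_J$. The model $M_{\{s\}}$ has more symmetry than $M$, and this allows us to transport the Cartier property from $w$ to $sws$. In \S4 we use this to prove Theorems \ref{A} and \ref{B}. The unitary groups are treated in \S5.

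\section{Local models and affine flag varieties}

\subsection{Affine roots}
Let $S$ be a maximal split torus of $G$, with centralizer $T$, relative root system $\Phi$ and Weyl group $W_0$. Let $\Gamma$ be the Galois group of the splitting field, and let $\varpi$ be a uniformizer of $\cO$. We identify the apartment with $V=X_*(S_{\rm ad})\otimes\R$, using the valuation with $\mathrm{val}(\varpi)=1$. Fix a base alcove $\mathfrak a$. For $s\in\mathbf S$, let $a_s$ be the simple affine root and $\al_s\in\Phi$ its gradient. On coweights, $s$ acts through its linear part.

For $\nu\in X_*(T)$ put $N\nu=\sum_{\gamma\in\Gamma}\gamma\nu$. If $\la$ is the image of $N\nu$ in $V$, the class of $\nu$ in the Iwahori--Weyl group $\tilde W$ acts on $V$ by $x\mapsto x-\la$; we denote it by $t_\la$. We take $\mu$ dominant, and let $\La$ be the image of $W_0\cdot N\mu$. Then $\Adm=\Adm(\mu)$ is the set of $w$ with $w\le t_\la$ for some $\la\in\La$. An affine root $a$ with gradient $\al$ satisfies $t_\la a=a+\al(\la)$. Hence
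\begin{equation}\label{desc}
t_\la s<t_\la\iff\al_s(\la)<0,\qquad st_\la<t_\la\iff\al_s(\la)>0 .
\end{equation}
Let $\tilde W^J$ be the set of $w$ with $ws>w$ for all $s\in J$, and let $W_J$ be the group generated by $J$.

Let $P$ be the lattice of linear forms on $V$ that are integral on $\Phi^\vee$. It is the character group of the maximal split torus of $G_{\rm der}$ contained in $S$. We fix $J_0\subset\mathbf S$ such that the $\al_s^\vee$, $s\in J_0$, form a basis of $\Z\Phi^\vee$. This amounts to choosing a special vertex; for odd unitary groups it is the one with symplectic reductive quotient.

\subsection{Local models}
We use the construction of [PZ] in characteristic $0$, and that of [Z], [Ri] in characteristic $p$. In both cases there is a smooth curve $C$ over $\cO$ with two sections $0$ and $x_0$, which meet only in the special fiber. There are smooth affine group schemes $\cG_J$ over $C$ with connected fibers. On each fiber of $C$, the group $\cG_J$ is parahoric of type $J$ at $0$. The moduli space of $\cG_J$-torsors trivialized away from $x_0$ is the quotient $L\cG_J/L^+\cG_J$ of loop groups along $x_0$. Its generic fiber is the affine Grassmannian of $G$. Its special fiber is a partial affine flag variety $\Fl_J$ with the same affine roots as $G$. The local model $M_J$ is the closure of the Schubert variety $X$ of $\mu$ in the generic fiber.

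We drop the index $J=\emptyset$. We write $O_w$ for the Schubert cell of $w$, and $w$ for its base point. An \emph{$s$-line} is a fiber of the $\mathbf P^1$-bundle $\Fl\to\Fl_{\{s\}}$. We use the following facts; see [PR1, \S\S8--10], [Z], [PZ, \S9], [HR, Theorem 2.1] and [FHLR, Theorems 1.1, 1.2 and \S4].
\begin{itemize}
\item[(L1)] $M_J$ is flat, projective, normal and Cohen--Macaulay, and its special fiber $A_J$ is reduced. We have $A=\bigcup_{\la\in\La}S_{t_\la}$ and $A_J=\pr_J(A)$.
\item[(L2)] Schubert varieties are normal and Cohen--Macaulay, and their Demazure resolutions are rational resolutions. Each is Frobenius split compatibly with all its Schubert subvarieties. In particular, intersections of unions of Schubert varieties are reduced.
\item[(L3)] There is an ample line bundle $\cL$ on $\Fl$ which has degree $1$ on all $s$-lines, $s\in\mathbf S$.
\end{itemize}

Let $M(w)\subset M$ be the open complement of the cells $O_v$ with $v\notin U(w)$. Let $C(w)$ be the group of functions $c\colon\La(w)\to\Z$ such that $[c]$ is Cartier at $w$. For a function on a larger set, we write $c\in C(w)$ if its restriction lies in $C(w)$. The Cartier locus of $[c]$ is open and stable under $L^+\cG(\cO)$. So $c\in C(w)$ if and only if $[c]$ is Cartier on $M(w)$, and then $c\in C(v)$ for all $v\in U(w)$.

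Divisors of the following kind are also studied in [PR3].

\begin{lemma}\label{lin}
Let $\xi\in P$, and let $c\colon\La\to\Z$ be such that $c-\xi$ is constant. Then $[c]$ is Cartier. Its degree on an $s$-line in $A$ is $\pm\xi(\al_s^\vee)$, with a sign independent of $\xi$.
\end{lemma}

\begin{proof}
Extend $\xi$ to a character of $S$. The restriction of $\cG$ to the section $0$ is smooth over $\cO$, and its fibers are connected and solvable with maximal torus $S$. So $\xi$ extends to a character of its generic fiber. As the special fiber is integral, this function is a unit times a power of $\varpi$. Evaluation at the identity shows that it is a unit.

Restrict torsors to $0$ and push them out along $\xi$. We obtain a line bundle on $M$ with a trivialization on the generic fiber, hence a Cartier divisor supported on $A$. On $\Fl$ this is the homogeneous line bundle of $\xi$, which has the stated degrees.

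To compute the multiplicities, let $C'\to C$ be the $\Gamma$-covering over which the group splits. Choose a coordinate $z'$ on $C'$ centered above $0$ such that $x_0$ lifts to $z'=\varpi$. For $\nu\in W_0\mu$, the norm from $C'$ to $C$ of $\nu(z'-\varpi)$ defines an $\cO$-point of $M$. It reduces to the smooth point $t_\la$, where $\la$ is the image of $N\nu$. The value of this norm at $0$, modulo the unipotent radical, is $(N\nu)(-\varpi)$. Up to a global sign, the multiplicity along $S_{t_\la}$ is therefore $\xi(N\nu)$. Finally, constant functions give principal divisors.
\end{proof}

\begin{lemma}\label{inv}
A function $c$ lies in $C(w)$ if and only if $\la\mapsto c(-\la)$ lies in the group $C(w^{-1})$ formed for $\mu^{-1}$.
\end{lemma}

\begin{proof}
Let $\tilde M_\mu\subset L\cG$ be the preimage of $M$. It is a torsor over $M$ under the pro-smooth connected group $L^+\cG$, and it is the flat closure of a double coset. So inversion identifies $\tilde M_\mu$ with $\tilde M_{\mu^{-1}}$. We may assume $c\ge0$. The ideal of $[c]$ consists of the functions divisible by $\varpi^{c(\la)}$ at the generic point of $S_{t_\la}$, for all $\la$. Its pullback to $\tilde M_\mu$ has the same description. Hence the two pulled back ideals correspond under inversion. Invertibility descends along faithfully flat morphisms.
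\end{proof}

We refer to this symmetry as \emph{inversion}.

\section{The $\mu$-admissible set}

Given $s\in\mathbf S$, we write $a=a_s$ and $\al=\al_s$. We divide $\La(w)$ into $\La^+(w)$, $\La^0(w)$ and $\La^-(w)$ according to the sign of $\al$.

\subsection{Double cosets}
We call $u\in\tilde W$ \emph{$s$-minimal} if $\ell(sus)=\ell(u)+2$. The shortest element of a double coset $\langle s\rangle y\langle s\rangle$ either is $s$-minimal or commutes with $s$. We use the lifting property of the Bruhat order: the maps $y\mapsto\min(y,ys)$ and $y\mapsto\max(y,ys)$ preserve the order, and so do their left analogues.

\begin{lemma}\label{coset}
a) If $ws>w$ and $\la\in\La^-(w)$, then $ws\le t_\la$ and $w\le t_\la s<t_{s\la}$.

b) Let $u$ be $s$-minimal, let $y\ge u$, and let $u'$ be the shortest element of $\langle s\rangle y\langle s\rangle$. Then $u'\ge u$, $su'\ge su$ and $u's\ge us$. If $u'$ commutes with $s$, then $u'\ge su$ and $u'\ge us$.

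c) Let $u\in\Adm$ be $s$-minimal. Then $\La(u)$ is stable under $s$, and
$$\La(su)\supset\La^+(u)\cup\La^0(u),\qquad \La(us)\supset\La^-(u)\cup\La^0(u).$$
In particular $su$ and $us$ lie in $\Adm$.
\end{lemma}

\begin{proof}
Part a) and the first assertion of b) follow from lifting, \eqref{desc} and $t_\la s=st_{s\la}$. If $su'=u's$, then $su\le u's$. Since $su<sus$, lifting gives $su\le u'$, and symmetrically $us\le u'$.

For c), apply b) to $y=t_\la$. If $\al(\la)=0$, then $u'=t_\la$ commutes with $s$. If $\al(\la)>0$, then $t_\la$ and $t_{s\la}$ have the same $u'$, and $su'=t_\la$, $u's=t_{s\la}$.
\end{proof}

The next lemma is due to Haines; compare [H, \S8].

\begin{lemma}\label{two}
Let $v=t_\la s_b<t_\la$ have length $d-1$, where $b$ is a positive affine root with gradient $\beta$. Then $\beta(\la)<0$ and $\La(v)=\{\la,s_\beta\la\}$. Moreover $Q(v)=\Z\beta^\vee$.
\end{lemma}

\begin{proof}
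The root $t_\la b=b+\beta(\la)$ is negative, so $\beta(\la)<0$. As $v=s_bt_{s_\beta\la}$, we have $v<t_{s_\beta\la}$, and the root of this covering relation has gradient $\pm\beta$. If $v<t_\nu$, then $v=t_\nu s_{b'}$ with $b'$ parallel to $b$. So $\nu\in\la+\R\beta^\vee$, and this line contains only two vectors with the norm of $\la$.
\end{proof}

We regard $\La(w)$ as a graph whose edges are the elements of $U(w)$ of length $d-1$.

\subsection{Conjugation}
Let $\sim$ be the equivalence relation generated by $w\sim sws$ for $s\in\mathbf S$ with $\ell(sws)=\ell(w)$. In a non-trivial step we have $\{w,sws\}=\{su,us\}$ with $u$ $s$-minimal. By Lemma \ref{coset} c), the relation preserves $\Adm$. The following lemma is familiar from the study of centers of Hecke algebras; compare [O]. We give a proof, modelled on the gradient flow argument of He and Nie [HN].

\begin{lemma}\label{conj}
Every $w\in\Adm$ is equivalent to an element which lies in $\tilde W^{J_0}$ or is $s$-minimal for some $s$.
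\end{lemma}

\begin{proof}
A translation is equivalent to a translation in $\tilde W^{J_0}$, by \eqref{desc}. Suppose that $w$ is not a translation, and that its finite equivalence class contains no $s$-minimal element for any $s$. Choose $y\sim w$ and $e\in\bar{\mathfrak a}$ which maximize $|ye-e|^2$. Put $\eta=2e-ye-y^{-1}e$. Fix $e_0\in\mathfrak a$. Keeping $e$ fixed, choose $y$ among the maximizers so that the scalar product $(\eta,e_0-e)$ is largest.

The vector $2\eta$ is the gradient at $e$ of the non-constant convex quadratic function $x\mapsto|yx-x|^2$. So $\eta$ is non-zero and points out of $\bar{\mathfrak a}$. Thus there is $s$ with $a(e)=0$ and $\al(\eta)<0$. Then $a(ye)+a(y^{-1}e)>0$, so one of the roots $y^{-1}a$, $ya$ is positive. Therefore $\ell(sys)\ge\ell(y)$, and by assumption $sys\sim y$. Replacing $y$ by $sys$ preserves $|ye-e|$ and replaces $\eta$ by $\eta-\al(\eta)\al^\vee$. This increases $(\eta,e_0-e)$, a contradiction.
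\end{proof}

\subsection{A connectedness statement}

\begin{prop}\label{conn}
Let $y\in\Adm$ with $ys<y$. Then $\La^-(y)$ is a non-empty connected subgraph of $\La(y)$.
\end{prop}

\begin{proof}
Replacing $y$ by $y^{-1}$, we prove the same for $\La^+(y)$ when $sy<y$. The assertion concerns only the ordered set $\Adm$ and the reflection arrangement in $V$. So we may replace $G$ by a split group over $k((z))$ with the same affine Weyl group; see [PR2, \S\S2.1, 2.2]. Then $M$ is the base change of the global Schubert variety $\mathcal M$ over $\mathrm{Spec}\,k[\varpi]$ of [Z]. This is a normal variety of dimension $d+1$, on which $T$ and the group of loop rotations act.

Choose a rational point $e\in y\mathfrak a$. A multiple of $(e,1)$ is a cocharacter of $T\times\mathbf G_m$. The tangent weights of $\mathcal M$ at $y$ are affine roots negative on $y\mathfrak a$, or negative multiples of the weight of $z$. They are all negative on this cocharacter. Hence $y$ is the vertex of an affine neighborhood $\mathrm{Spec}\,R$, where $R$ is a positively graded normal domain. We normalize degrees by $\deg\varpi=1$.

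The line bundle of Lemma \ref{lin} for $\xi=\al$ is equivariant. Its canonical rational section $g\mapsto\al(g(0))$ transforms with weight $\al(e)$. A homogeneous generator at $y$ transforms with weight $\al(y^{-1}e)$. Their quotient $f$ is a homogeneous rational function with divisor $\sum\al(\la)S_{t_\la}$, and
$$\deg f=a(y^{-1}e)-a(e).$$
(For $y=t_\la$ this says that $f=\varpi^{\al(\la)}$ has degree $\al(\la)$.) We have $a(y^{-1}e)>0$. Since $sy<y$, we also have $a(e)<0$. So $\deg f>0$.

Thus $R[f]$ is a positively graded domain, and its completion at the vertex is a domain. By Grothendieck's connectedness theorem [SGA2, XIII, 2.1], the zero set $Z$ of $f$ in $\mathrm{Spec}\,R[f]$ has pure dimension $d$ and is connected in codimension one. The ring $R[f]/(f)$ is a quotient of $R$, so $Z$ is a union of prime divisors of $\mathrm{Spec}\,R$. Localizing at a prime divisor, we see that it lies in $Z$ exactly when $f$ has positive order along it. So the components of $Z$ are the $S_{t_\la}$ with $\la\in\La^+(y)$. Two of them meet in codimension one exactly when they are joined by an edge.
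\end{proof}

\section{The canonical divisor; change of level}

\subsection{The Iwahori case}
We recall Ramanathan's formula [Ra]: the ideal of the reduced boundary $\partial S_v=S_v\setminus O_v$ is isomorphic to $\omega_{S_v}\otimes\cL$. Indeed, a Demazure resolution $\varphi\colon D\to S_v$ is a tower of $\mathbf P^1$-bundles with sections. The class $K_D+\partial D+\varphi^*\cL$ has degree $-2+1+1=0$ on the fibers of the last bundle. On its section it restricts to the analogous class one step down. So it vanishes by induction, and we push forward.

Removing one maximal cell at a time and using (L2), we find:
\begin{equation}\label{filt}
\text{$\cO_A$ has a filtration with graded pieces $\omega_{S_v}\otimes\cL$, $v\in\Adm$.}
\end{equation}
We also use the following standard vanishing. Let $Y$ be Frobenius split, Cohen--Macaulay and projective over a $k$-scheme of finite type, and let $\cN$ be relatively ample. Then the higher direct images of $\omega_Y\otimes\cN$ vanish. Indeed, they embed in those of $\omega_Y\otimes\cN^{p^i}$ for all $i$.

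\begin{prop}\label{iw}
We have $\omega_A\simeq\cL^{-1}|_A$. Hence $K_M$ is Cartier, of degree $-1$ on all $s$-lines in $A$.
\end{prop}

\begin{proof}
Adjoin a largest element to $\Adm$. The resulting graded poset is shellable by [HSY, Theorem A]. By Lemma \ref{two} and the diamond property of the Bruhat order, each of its intervals of length two has four elements. Its open intervals are therefore spheres [Bj], and so $\sum_{v\in\Adm}(-1)^{\ell(v)}=(-1)^d$. By \eqref{filt} and (L2),
$$\chi(A,\cL^{-1})=\sum_v\chi(\omega_{S_v})=(-1)^d .$$
Duality and the vanishing above give a non-zero section $\sigma$ of $\omega_A\otimes\cL$.

Let $A^\circ$ be the union of the cells of dimension $\ge d-1$. Along each cell of dimension $d-1$, exactly two components meet. They are smooth there and their intersection is reduced. So $\omega_A$ is invertible on $A^\circ$. On $S_{t_\la}\cap A^\circ$ it restricts to $\omega_{S_{t_\la}}(\partial S_{t_\la})\simeq\cL^{-1}$. Since $S_{t_\la}$ is normal and projective, $\sigma$ is constant on this set. By (L1), $A$ is connected in codimension one. Hence $\sigma$ vanishes nowhere on $A^\circ$. A map of maximal Cohen--Macaulay sheaves which is an isomorphism in codimension one is an isomorphism.
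\end{proof}

\subsection{Change of level}
Let $\al_s(\la)<0$. Then $S_{t_\la}$ is a union of $s$-lines. Let $C_{s,\la}$ be the one through $t_\la$, and put
$$\partial_sc(\la)=\frac{c(\la)-c(s\la)}{\al_s(\la)} .$$
The line $C_{s,\la}$ lies in $M(t_\la s)$, and $\La(t_\la s)=\{\la,s\la\}$. On this set $c$ differs by a constant from $\frac12\partial_sc(\la)\,\al_s$. By Lemma \ref{lin}, $[c]$ is $\mathbf Q$-Cartier along $C_{s,\la}$, and
\begin{equation}\label{deg}
[c]\cdot C_{s,\la}=\partial_sc(\la).
\end{equation}
The sign is determined by $S_{t_{s\la}}\cdot C_{s,\la}>0$.

By \eqref{desc}, $t_\la\in\tilde W^J$ if and only if $\la$ is dominant for $\Phi_J^+$. These $\la$ index the components of $A_J$. So a $W_J$-invariant function $c$ on $\La$ defines a divisor $[c]_J$ on $M_J$. For any $\la\in\La$, the point $\pr_J(t_\la)$ is conjugate under $W_J$ to a point of an open cell of $A_J$. Hence $M_J$ is smooth there, and every Weil divisor $E$ on $M_J$ has a well-defined pullback $\pr_J^*E$.

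\begin{prop}\label{level}
Let $c$ be $W_J$-invariant, let $j\in\Z$, and put $E=jK_{M_J}+[c]_J$. For $w\in\Adm\cap\tilde W^J$, the divisor $E$ is Cartier at $\pr_J(w)$ if and only if $c-j\delta_J\in C(w)$.
\end{prop}

\begin{proof}
Clearly $\pr_J^*[c]_J=[c]$. Write $K_M-\pr_J^*K_{M_J}=[\Delta]$, where $\Delta$ vanishes on the dominant $\la$. For $s\in J$ and $\al_s(\la)<0$, the line $C_{s,\la}$ is contracted to a smooth point. So $\partial_s\Delta(\la)=-1$, by Proposition \ref{iw} and \eqref{deg}. The function $\delta_J$ satisfies the same conditions, because $s$ permutes $\Phi_J^+\setminus\{\al_s\}$. These conditions determine it, so $\Delta=\delta_J$ and
$$\pr_J^*E=jK_M+[c-j\delta_J].$$
As $K_M$ is Cartier, this proves the ``only if'' part.

Conversely, suppose that $\cN=\cO(\pr_J^*E)$ is invertible on $M(w)$. Since $w\in\tilde W^J$, this open set is the preimage of an open neighborhood of $\bar w=\pr_J(w)$. The reduced fiber $Z$ over $\bar w$ is a union of Schubert varieties in a finite-dimensional flag variety, all containing $w$. Its Schubert curves are the $s$-lines through $w$, for $s\in J$ with $ws\in\Adm$. By Proposition \ref{conn}, such a line lies in some $S_{t_\la}$ with $\al_s(\la)<0$. It deforms inside $M(w)$ to $C_{s,\la}$, so $\cN$ has degree $0$ on it. Hence $\cN$ is numerically trivial on $Z$, and $\cL\otimes\cN|_A$ is relatively ample over a neighborhood of $\bar w$.

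Now restrict the filtration \eqref{filt} to $M(w)$. Its last quotient is $\cO_{O_w}$, and its graded pieces, tensored with $\cN$, have no higher direct images near $\bar w$. Therefore, near $\bar w$, we have $R^1\pr_{J*}(\cN|_A)=0$, and $\pr_{J*}(\cN|_A)$ surjects onto $\pr_{J*}(\cN|_{O_w})$. By Nakayama's lemma $R^1\pr_{J*}\cN=0$ near $\bar w$, so sections lift from $A$ to $M$.

As $O_w$ maps isomorphically onto its image, we obtain a section of $\cN$ near $Z$ which does not vanish at $w$. By numerical triviality it vanishes nowhere on $Z$. So $\pr_J^*E$ is principal over a neighborhood of $\bar w$, and so is its push-forward $E$.
\end{proof}

The group $L^+\cG_J(\cO)$ preserves the class of $E$. Hence the Cartier locus of $E$ in $A_J$ is stable under the parahoric group of type $J$.

\section{Cartier divisors on local models}

\subsection{A recursion}
Let $ws>w$. We say that $c$ is \emph{$s$-linear at $w$} if $\partial_sc(\la)$ is an integer independent of $\la\in\La^-(w)$. This makes sense by Lemma \ref{coset} a).

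\begin{lemma}\label{rec}
a) If $ws>w$, every $c\in C(w)$ is $s$-linear at $w$.

b) Let $u\in\Adm$ be $s$-minimal, and let $c$ be $s$-linear at $u$. Then
$$c\in C(su)\iff c\in C(u)\iff c\in C(us).$$

c) For $u$ as in b), every function which is $s$-linear at $su$ extends to one which is $s$-linear at $u$. The extension is unique if $sus\in\Adm$.
\end{lemma}

\begin{proof}
a) For $\la\in\La^-(w)$, the $s$-line through $w$ deforms to $C_{s,\la}$ inside $M(w)$. Apply \eqref{deg}.

b) On $\La(u)$ we can write $c=c_0-j\delta_{\{s\}}$, with $c_0$ invariant under $s$ and $j\in\Z$. Both $u$ and $su$ lie in $\tilde W^{\{s\}}$. Their images in $A_{\{s\}}$ lie in one orbit of the parahoric group of type $\{s\}$. So the first equivalence follows from Proposition \ref{level}. The second follows by inversion, which preserves $s$-linearity at $u$ because $\La(u)$ is $s$-stable.

c) By Lemma \ref{coset} c), we may put $c(\la)=c(s\la)+j\al(\la)$ for $\la\in\La^-(u)$. Here $j$ is the value of $\partial_sc$ on $\La^-(su)$, or any integer if this set is empty. It is non-empty when $sus\in\Adm$, by Proposition \ref{conn}.
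\end{proof}

\begin{lemma}\label{base}
Let $w\in\Adm\cap\tilde W^{J_0}$. The following conditions on $c\colon\La(w)\to\Z$ are equivalent:
\begin{itemize}
\item[(i)] $c-\xi$ is constant for some $\xi\in P$;
\item[(ii)] $c\in C(w)$;
\item[(iii)] $c$ is linear at $w$;
\item[(iv)] $c$ is $s$-linear at $w$ for all $s\in J_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Condition (i) implies (iii) trivially, and (ii) by Lemma \ref{lin}. Condition (ii) implies (iv) by Lemma \ref{rec} a). So does (iii), because $\La^-(w)\neq\emptyset$ forces $ws\in U(w)$ and $\al_s^\vee\in Q(w)$.

Assume (iv). Choose $\xi\in P$ such that $\xi(\al_s^\vee)$ is the value of $\partial_sc$, for all $s\in J_0$. Then $c-\xi$ has the same value at $\la$ and $s\la$ whenever $\la\in\La(w)$, $s\in J_0$ and $\al_s(\la)<0$. Such steps lead from any $\la$ to the unique $J_0$-dominant element of $\La$. This gives (i).
\end{proof}

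\subsection{Purity}

\begin{prop}\label{pure}
Let $w\in\Adm$ with $\ell(w)\le d-3$, and let $c\colon\La(w)\to\Z$. If $c\in C(v)$ for all $v\in U(w)\setminus\{w\}$, then $c\in C(w)$.
\end{prop}

\begin{proof}
We first show that $c$ is $s$-linear at $w$ whenever $ws>w$. We may assume $\La^-(w)\ne\emptyset$; then $\La^-(w)=\La^-(ws)$. For $\la$ in this set we have $t_\la s>w$, so $\partial_sc(\la)\in\Z$ by Lemma \ref{rec} a).

Let $y\ge ws$ be an edge joining $\la,\la'\in\La^-(w)$. If $ys>y$, lifting would give $t_\la=ys=t_{\la'}$. So $ys<y$. Then $ys$ has length $d-2$ and $ys>w$. Lemma \ref{rec} a), applied to $ys$, gives $\partial_sc(\la)=\partial_sc(\la')$. By Proposition \ref{conn}, $\partial_sc$ is constant on $\La^-(w)$.

The proposition now follows from Lemma \ref{base} if $w\in\tilde W^{J_0}$, and from Lemma \ref{rec} b) if $w$ is $s$-minimal. By Lemma \ref{conj} and inversion, it remains to prove the following: if $u$ is $s$-minimal and the proposition holds for $us$, then it holds for $su$.

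Let $c$ satisfy the hypothesis for $w=su$. By the first step and Lemma \ref{rec} c), we can extend $c$ to a function which is $s$-linear at $u$. We claim that $c\in C(y)$ for all $y>us$ in $\Adm$. Let $u'$ be the shortest element of $\langle s\rangle y\langle s\rangle$. Using Lemma \ref{coset}, there are three cases.
\begin{itemize}
\item If $u'=u$, then $y=sus>su$, and the claim holds by hypothesis.
\item If $u'$ commutes with $s$, then $u'>su$. So $c\in C(u')$, and hence $c\in C(y)$.
\item If $u'\ne u$ is $s$-minimal, then $su'>su$, so $c\in C(su')$. Since $c$ is $s$-linear at $u'$, Lemma \ref{rec} b) gives $c\in C(u')$. Hence $c\in C(y)$.
\end{itemize}
The proposition for $us$ now gives $c\in C(us)$, and Lemma \ref{rec} b) gives $c\in C(su)$.
\end{proof}

\subsection{Codimension at most three}

\begin{prop}\label{low}
Let $w\in\Adm$ with $\ell(w)\ge d-2$. Then $C(w)$ is the group of functions which are linear at $w$.
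\end{prop}

\begin{proof}
Let $W(w)$ be the group generated by the $v^{-1}v'$ with $v,v'\in U(w)$. It is generated by the reflections $s_b$ occurring in the definition of $Q(w)$. In a subgroup of a Coxeter group generated by some reflections, every reflection is conjugate within the subgroup to a generator [Dy]. So $Q(w)$ is spanned by the coroots of any set of reflections generating $W(w)$.

For $\la\in\La(w)$ we have $W(w^{-1})=t_\la W(w)t_\la^{-1}$. Thus $Q(w^{-1})=Q(w)$, and the assertion is compatible with inversion.

Let $u\in\Adm$ be $s$-minimal, and let $\la\in\La(su)$. By Lemma \ref{coset}, $U(u)\subset\langle s\rangle U(su)\langle s\rangle$. Hence $W(u)$ is generated by $W(su)$, $s$ and $t_\la^{-1}st_\la$. Therefore
\begin{equation}\label{Q}
Q(u)=Q(su)+\Z\al^\vee .
\end{equation}
We show that the assertions for $su$ and $us$ are equivalent.

Suppose that $sus\in\Adm$. Then $\al^\vee\in Q(su)=Q(u)$. By Lemma \ref{rec}, restriction is a bijection from the $s$-linear functions at $u$ to those at $su$, and it takes $C(u)$ onto $C(su)$. It also matches the functions linear at $u$ with those linear at $su$. So the conclusion of the proposition holds for $su$ if and only if it holds for $u$. By inversion the same is true of $us$.

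Suppose that $sus\notin\Adm$. Then $\La(su)=\La^+(u)\cup\La^0(u)$, and $\La(us)=s\La(su)$. Lemma \ref{rec} b), applied to $s$-invariant functions, shows that $c\mapsto c\circ s$ maps $C(su)$ onto $C(us)$. Let $v\in U(su)$, and let $u'$ be the shortest element of its double coset. No element of $\Adm$ is $\ge sus$. So either $v=u'$ commutes with $s$, or $u'$ is $s$-minimal and $v=su'$. In both cases $svs\in U(us)$. By symmetry $U(us)=sU(su)s$, so $Q(us)=sQ(su)$. The equivalence follows.

We now use descending induction on $\ell(w)$; the case $\ell(w)=d$ is trivial. By Lemmas \ref{conj} and \ref{base}, we may assume that $w=u$ is $s$-minimal. Then $sus\notin\Adm$, because the conjugates of the $t_\la$ have length $d$. So $\al\ge0$ on $\La(su)$. Either $Q(su)=0$, or $Q(su)=\Z\beta^\vee$ and $\La(su)=\{\la,s_\beta\la\}$ with $\beta(\la)\ne0$. In the second case $\beta$ is not proportional to $\al$. Hence the sum \eqref{Q} is direct.

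By Lemma \ref{rec} and induction, $c\in C(u)$ if and only if $c$ is $s$-linear at $u$ and linear at $su$. The form $\xi$ which represents $c$ on $\La(su)$ can be given any value on $\al^\vee$. Give it the value $\partial_sc$. Then $c-\xi$ is constant on $\La(u)$, so $c$ is linear at $u$. The converse is clear from \eqref{Q}.
\end{proof}

\subsection{Proof of Theorems \ref{A} and \ref{B}}
Theorem \ref{B} a) follows from Propositions \ref{pure} and \ref{low}, by descending induction on $\ell(w)$.

For Theorem \ref{A}, let $w\in\Adm\cap\tilde W^J$. By Proposition \ref{level}, $jK_{M_J}$ is Cartier along the cell $\pr_J(O_w)$ if and only if $j\delta_J\in C(w)$. This cell lies in $\pr_J(S_v)$ if and only if $w\le v$. Now apply Theorem \ref{B} a). On the generic fiber the canonical divisor is Cartier, by Proposition \ref{iw}. Since $M_J$ is Cohen--Macaulay, the case $j=1$ gives the Gorenstein locus.

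For Theorem \ref{B} b), let $\mu$ be minuscule. Then $X$ is smooth, and its Picard group is generated by an ample bundle $\cO(1)$. We have $H^2(A,\cO_A)=0$ by \eqref{filt}. So every line bundle on $A$ lifts to $M$, by Grothendieck's existence theorem.

The coherence theorem [Z] says that an ample line bundle on $\Fl$ of central charge $i$ has the same Hilbert polynomial on $A$ as $\cO(i)$ has on $X$. Its lift therefore restricts to $\cO(i)$. These central charges generate $\Z$, so $\mathrm{Pic}(M)\to\mathrm{Pic}(X)$ is surjective. Hence every Weil divisor on $M$ is the sum of a Cartier divisor and some $[c]$, and b) follows from a). \qed

\begin{remark}\label{general}
Let $G$ be any reductive group over $F$, and assume that $p>2$ or that $\Phi$ is reduced. By [FHLR, Theorems 1.1, 1.2], the special fiber of its local model is a product of schemes $A_J$ attached to absolutely simple groups over $k((z))$. A flat scheme over a discrete valuation ring is Gorenstein at a point of its special fiber if and only if that fiber is. A product is Gorenstein at a point if and only if its factors are. So Theorem \ref{A} determines the Gorenstein locus in all these cases. We do not treat odd ramified unitary groups at $p=2$.
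\end{remark}

\section{Ramified unitary groups}

\subsection{The root data}
After base change, $M^{\rm loc}_I$ is a local model $M_J$ as above [PZ, \S8]. We use the description in [PR2, \S2.4], with the valuation doubled and the origin at $\mathbb L_0$. Thus $V=\R^m$, with basis $\ve_i$ and coordinates $x_i$. We have $P=\Z^m$, and $\La$ consists of the vectors in $\{0,\pm1\}^m$ with $q$ non-zero entries. The simple affine roots are
$$1-2x_1,\quad x_1-x_2,\quad\dots,\quad x_{m-1}-x_m,$$
together with $x_m$ if $n$ is odd and $x_{m-1}+x_m$ if $n$ is even. The lattice $\mathbb L_j$ corresponds to the point $e_j=\frac12(\ve_1+\dots+\ve_j)$.

The set $I$ divides $\{1,\dots,m\}$ into a first block $[1,i_0]$, middle blocks $(i_{h-1},i_h]$, and a last block $(i_l,m]$. The first and last blocks may be empty. The root system $\Phi_J$ has type $C$ on the first block and type $A$ on the middle blocks. On the last block it has type $B$ if $n$ is odd and type $D$ if $n$ is even. Put
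$$f(\la)=\sum_{\al\in\Phi_J^+}|\al(\la)|,\qquad \rho_J=\frac12\sum_{\al\in\Phi_J^+}\al .$$
Then $\delta_J=\frac12f-\rho_J$ and $f(\ve_i)=g(i)$.

\subsection{Proof of Theorem \ref{C}}
Here $\La=\{\pm\ve_i\}$ and $d=n-1$. Let $r_i$ be the reflection $x_i\mapsto-x_i$, and $r'_i$ the reflection $x_i\mapsto1-x_i$. Put $s_0=r'_1$ and $s_m=r_m$, and let $s_j$ exchange $x_j$ and $x_{j+1}$ for $0<j<m$. These generate a Coxeter group of type $\tilde C_m$, in which
$$r'_i=s_{i-1}\cdots s_0\cdots s_{i-1},\qquad r_i=s_i\cdots s_m\cdots s_i .$$
The translations $t_{\pm\ve_i}$ are $r'_ir_i$ and $r_ir'_i$, and these words are reduced. The elements of $\Adm$ are their subwords. For even $n$, the letter $s_m$ has length zero in $\tilde W$ and must be retained. An element fixes $e_j$ if and only if it \emph{omits} $s_j$, that is, $s_j$ does not occur in its reduced words.

Put $v_0=r_1$, of length $d-1$. For $0<j<m$ put $v_j=r'_jr_{j+1}$, of length $d-2$. Then $\La(v_j)$ contains $\pm\ve_j$ and $\pm\ve_{j+1}$. Let $D_m\subset\Z^m$ be the lattice of vectors with even sum.

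\begin{lemma}\label{word}
Let $v\in\Adm$.

a) For $0\le j<m$, the element $v$ fixes $e_j$ if and only if $v\le v_j$.

b) If $\ell(v)\ge d-2$ and $\La(v)$ contains $\pm\ve_i$ and $\pm\ve_h$ with $i<h$, then $h=i+1$ and $v=v_i$.

c) If $\ell(v)\ge d-2$ and $v\not\le v_0$, then $Q(v)\subset D_m$.
\end{lemma}

\begin{proof}
a) The elements $\le v_j$ omit $s_j$. Conversely, let $v$ be a subword of $r'_ir_i$ or $r_ir'_i$ which omits $s_j$, and suppose $i\le j$. Removing $s_j$ from $r_i$ leaves, up to commutations, $s_i\cdots s_{j-1}s_{j-1}\cdots s_i\,r_{j+1}$. Every subword of this represents an element $\le s_{j-1}\cdots s_i\cdots s_{j-1}\,r_{j+1}$. The letters of $r'_i$ commute with $s_{i+1},\dots,s_m$. So $v$ is a subword of
$$s_{j-1}\cdots s_i\,r'_i\,s_i\cdots s_{j-1}\,r_{j+1}=v_j .$$
The case $i>j$ is symmetric, under $s_h\mapsto s_{m-h}$.

b) If $\pm\ve_i\in\La(v)$, then $v$ has a reduced word in which every $s_{i-1}$ precedes every $s_i$, and one with the opposite property. Braid moves preserve either property. So $v$ omits $s_{i-1}$ or $s_i$. Likewise it omits $s_{h-1}$ or $s_h$.

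Now $v$ has a reduced word obtained by removing at most two letters from $r'_ir_i$. Removing $s_0$ and $s_m$ from $r'_1r_1$ leaves a non-reduced word. The only other possibility is that $h=i+1$ and both letters $s_i$ are removed. This gives $v_i$.

c) A covering relation in $U(v)$ removes a letter from a subword of some $t_\la$. Its root has gradient $\pm2x_i$ only if this letter is $s_0$. But $s_0$ occurs only once, so then $v$ omits $s_0$ and $v\le v_0$. All other coroots lie in $D_m$.
\end{proof}

We have $\delta_J(\ve_i)+\delta_J(-\ve_i)=g(i)$. Let $\ell(v)\ge d-2$, and suppose that $g(i)$ has the same value $\gamma$ for all $i$ with $\{\pm\ve_i\}\subset\La(v)$. If there is no such $i$, put $\gamma=0$. Then $\delta_J=\xi+\gamma/2$ on $\La(v)$ for some $\xi\in(\gamma/2+\Z)^m$. This form is integral on $D_m$, and it is integral on $\Z^m$ if $\gamma$ is even.

By Lemma \ref{word}, $\delta_J$ is therefore linear at $v$ except possibly in two cases.
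\begin{itemize}
\item $v=v_j$ with $j>0$ and $g(j)\ne g(j+1)$. Then $\delta_J$ is not linear at $v_j$.
\item $v\le v_0$ and $g(1)$ is odd. Then $\delta_J$ is not linear at $v_0$, since $\La(v_0)=\{\pm\ve_1\}$ and $Q(v_0)=\Z\ve_1$.
\end{itemize}
The first case forces $j\in I$, and the second forces $0\in I$. By Theorem \ref{A}, the non-Gorenstein locus is the union of the $\pr_J(S_{v_j})$ for bad $j$.

Under the embedding in [PR2, \S3.3], the condition $\cF_j=\pi(\mathbb L_j\otimes k)$ holds exactly on the cells $O_w$ with $we_j=e_j$. Lemma \ref{word} a) completes the proof. \qed

\begin{remark}\label{sharp}
Let $q=1$. The same argument shows that, for $0<j<m$, the divisor of the function $2(|x_1|+\dots+|x_j|)$ has non-Cartier locus $S_{v_j}$. So codimension $3$ occurs in Theorem \ref{B} b).

If $\{j\}$ is an allowed level, Proposition \ref{level} shows that the corresponding divisor on $M^{\rm loc}_{\{j\}}$ fails to be Cartier at a single point, of codimension $n$.

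For $n=5$, the function $2|x_1|$ lies in $C(s_1)$, since $s_1\not\le v_1$. It is not linear at $s_1$, because $\La(s_1)=\La$.
\end{remark}

\subsection{Proof of Theorem \ref{D}}
Let $\tau$ be the element of length zero in $\Adm$. By Proposition \ref{level}, $jK_{M_J}$ is Cartier if and only if $j\delta_J\in C(\tau)$. We have $\La(\tau)=\La=-\La$, this set spans $V$, and $f$ is even. So by Lemma \ref{base}, the condition says that $f$ is constant on $\La$ and $j\rho_J\in\Z^m$.

Suppose that a middle block has size $h$, and that $\la$ has $h_\pm$ entries $\pm1$ in it. This block contributes $h_+(h-h_+)+h_-(h-h_-)$ to $f(\la)$. If $h\ge2$, we can choose $\la$ with $h_+\ge2$ and $h_-=0$. Changing one sign then changes $f$. So all middle blocks must have size one; that is, $I$ consists of consecutive integers. Assume this from now on. Then $2\rho_J\in\Z^m$, and $\rho_J\in\Z^m$ if and only if $n$ is even or $m\in I$. This gives the last assertion of the theorem.

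It remains to decide when $f$ is constant. Put $\epsilon=n-2m$ and $z=m-q$. If $\la$ has $z_1$ zeros in the first block and $z_2$ in the last, then
$$f(\la)=\text{constant}-\psi,\qquad \psi=z_1(z_1+1)+z_2(z_2-1+\epsilon).$$
We view $\psi$ as a function on the $z$-element subsets of $\{1,\dots,m\}$. It is constant in case a). It is also constant if $z=0$, which is case b).

Let $z=1$. Then $\psi$ equals $2$, $0$ or $\epsilon$, according as the zero lies in the first block, a middle block or the last block. Outside case a), $\psi$ is constant exactly when $\epsilon=0$ and the first block is empty. This is case c).

Let $2\le z\le m-2$, and assume that we are not in case a). Suppose that two indices $i,i'$ lie in one block and two indices $h,h'$ lie outside it. Fix $z-2$ zeros elsewhere. Then
$$\psi(i,i')+\psi(h,h')>\psi(i,h)+\psi(i',h'),$$
so $\psi$ is not constant. We are left with the cases in which all blocks have size at most one, or one block has size $m-1$.

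In the first case there is a middle block, since $m\ge4$. Also one of the end blocks is non-empty, and a last block of size one occurs only for $\epsilon=1$. Moving a zero from that end block to a middle block changes $\psi$.

In the second case, move a zero from the large block to the remaining index. If the large block is the first one, $\psi$ decreases by at least $2z-1$. If it is the last one, $\psi$ decreases by $2z-2+\epsilon$ for $I=\{0,1\}$, and by $2z-4+\epsilon$ for $I=\{1\}$. So $\psi$ is constant exactly when $I=\{1\}$, $z=2$ and $\epsilon=0$. This is case d). \qed

\end{document}
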